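# Binary forms and a fixed-point-free action on SL(∞, q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benson proved that for every prime $p$ there are a power $q$ of $p$ and a finite simple group of automorphisms of $SL(\infty,\mathbb F_q)$ with trivial centraliser. We give a short proof by linear algebra, with one explicit construction for all primes. It shows that $PSL(2,p^5)$ acts in this way on $SL(\infty,K)$ for every field $K$ of characteristic $p$.

## 1. Introduction

For a field $K$, let $SL(\infty,K)$ be the union of the groups $SL(n,K)$ under the inclusions $g\mapsto\operatorname{diag}(g,1)$. When $K$ is finite, this is a non-linear locally finite simple group. Motivated by questions of Hartley [4] on centralisers in such groups, Benson proved the following.

**Theorem** (Benson [2, Theorem 1.3]). *For every prime $p$ there are a power $q$ of $p$ and a finite simple group $H\le\operatorname{Aut}(SL(\infty,\mathbb F_q))$ whose centraliser in $SL(\infty,\mathbb F_q)$ is trivial.*

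Benson's proof, the only previous one I know, has three parts.

1. A fully faithful functor from quiver representations produces large $H$-modules with only scalar endomorphisms, provided certain $\operatorname{Ext}^1$ groups between simple modules are large enough.
2. This hypothesis is checked by quoting the calculations of Andersen, Jørgensen and Landrock [1] for $PSL(2,p^2)$ when $p$ is odd, and those of Schneider for the Mathieu group $M_{12}$ when $p=2$ (see [2, Section 5]).
3. A chain of auxiliary groups is built from the modules, and its union is identified with $SL(\infty,\mathbb F_q)\rtimes H$.

We prove the following stronger statement directly.

**Theorem A.** *Let $p$ be any prime and $K$ any field of characteristic $p$. The finite simple group $PSL(2,p^5)$ acts faithfully by automorphisms on $SL(\infty,K)$, and fixes only the identity element.*

Thus Benson's theorem holds for every power $q$ of $p$, including $q=p$, with a group independent of $q$.

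Section 2 contains the whole proof. It uses only linear algebra, basic facts about finite fields, and the simplicity of $PSL(2,p^5)$. It needs no quivers, no Ext groups, no information about simple modules, and no distinction between odd and even $p$. The price is that for odd $p$ our group is larger than Benson's.

The idea is that in characteristic $p$ the middle coefficient of a binary form of degree $2p-2$ is invariant under $SL_2$. We can therefore define a module by requiring this coefficient to lie in any additive subgroup we choose. With polynomial coefficients and a suitable subgroup, the only endomorphisms are multiplications by polynomials, and none of these has finite nonzero rank.

The rest of the paper is not needed for Theorem A. Section 3 truncates the same module to recover Benson's negative answer to Hartley's Problem 3.15. The appendix gives a direct proof of Benson's general Ext criterion.

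**Credit.** The strategy of conjugating by a representation with few endomorphisms is Benson's. The module of forms of degree $2p-2$ is classical: it is a non-split extension of the trivial module by a simple module (compare [1]). Encoding a linear operator by subspaces is also a standard device; see Brenner [3], and Ringel [5] for the setting of field extensions. No result of these papers is assumed.

## 2. Proof of Theorem A

Put
$$k=\mathbb F_p,\qquad F=\mathbb F_{p^5},\qquad H=PSL(2,F),\qquad d=2p-2 .$$
Since $[F:k]=5$ is prime, $F=k[\alpha]$ for every $\alpha\in F\setminus k$. Note also that $0<d<pd<|F|$.

### The middle coefficient

For an $F$-vector space $W$, let
$$E(W)=\bigoplus_{i=0}^{d}W\,x^{d-i}y^i$$
be the space of binary forms of degree $d$ with coefficients in $W$. The group $SL(2,F)$ acts on it by linear substitution in $x$ and $y$. Since $d$ is even, this is an action of $H$. Let $\mu\colon E(W)\to W$ send a form to its coefficient of $x^{p-1}y^{p-1}$.

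**Lemma 1.**

(a) *A form fixed by all the substitutions $(x,y)\mapsto(x,y+bx)$, $b\in F$, lies in $Wx^d$. No nonzero form is fixed by $H$.*

(b) *The kernel of $\mu$ is generated additively by the forms $w\ell^d$, with $w\in W$ and $\ell\in Fx+Fy$.*

(c) *$\mu(hP)=\mu(P)$ for all $h\in H$ and $P\in E(W)$.*

*Proof.* By choosing a basis of $W$, we may assume that $W=F$.

(a) Such a form $P$ satisfies $P(1,b)=P(1,0)$ for all $b\in F$. As $|F|>d$, the polynomial $P(1,y)$ is constant, so $P\in Fx^d$. By symmetry, a form fixed by $H$ also lies in $Fy^d$, and so is zero.

(b) We have
$$(x+by)^d=(x^p+b^py^p)(x+by)^{p-2}=\sum_{i\ne p-1}c_i\,b^i\,x^{d-i}y^i,$$
where each $c_i$ is a binomial coefficient $\binom{p-2}{j}$ with $0\le j\le p-2$, hence nonzero in $k$. So these forms lie in $\ker\mu$, as does $y^d$, and therefore so does every $\ell^d$.

Conversely, suppose a linear functional kills every $(x+by)^d$. Applying it to the display gives a polynomial in $b$ of degree at most $d$ that vanishes on $F$. So the functional kills every monomial other than the middle one. Hence the forms $(x+by)^d$ span $\ker\mu$.

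(c) By (b), the hyperplane $\ker\mu$ is $H$-invariant. The non-abelian simple group $H$ acts trivially on the one-dimensional quotient. ∎

By (c), every additive subgroup $U$ of $W$ gives a $kH$-module $\mu^{-1}(U)$.

**Lemma 2.** *Every $kH$-endomorphism $\varphi$ of $\mu^{-1}(U)$ is obtained by applying to each coefficient a single $F$-linear map $f\colon W\to W$ with $f(U)\subseteq U$.*

*Proof.* The substitutions in Lemma 1(a) fix $wx^d$, so they fix its image under $\varphi$. Hence $\varphi(wx^d)=f(w)x^d$ for an additive map $f\colon W\to W$. Since $SL(2,F)$ is transitive on nonzero linear forms,
$$\varphi(w\ell^d)=f(w)\,\ell^d\qquad(w\in W,\ \ell\in Fx+Fy).\tag{1}$$
Taking $\ell=ax$ gives $f(a^dw)=a^df(w)$ for all $a\in F$. At most $pd<|F|$ elements $a$ satisfy $a^d\in k$, so $F=k[a^d]$ for some $a$. Thus $f$ is $F$-linear.

Applying $f$ to coefficients therefore defines a map $\tilde f\colon E(W)\to E(W)$ that commutes with $H$. By (1) and Lemma 1(b), the homomorphism
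$$\delta=\varphi-\tilde f\colon\ \mu^{-1}(U)\to E(W)$$
kills $\ker\mu$. By Lemma 1(c),
$$h\,\delta(P)-\delta(P)=\delta(hP-P)=0\qquad(h\in H,\ P\in\mu^{-1}(U)).$$
So $\delta=0$ by Lemma 1(a). Finally, applying $\varphi=\tilde f$ to $ux^{p-1}y^{p-1}$ with $u\in U$ shows that $f(u)\in U$. ∎

### The choice of $U$

Let $R=k[t]$ and fix $\alpha\in F\setminus k$, so that $F[t]=R\oplus\alpha R\oplus\dots\oplus\alpha^4R$. From now on, put
$$U=\{\,a+\alpha b+\alpha^2tc+\alpha^3c\ :\ a,b,c\in R\,\}\subseteq F[t].$$

**Lemma 3.** *An $F$-linear map $f\colon F[t]\to F[t]$ with $f(U)\subseteq U$ is multiplication by an element of $R$.*

*Proof.* Multiplying the displayed element of $U$ by $\alpha$ gives $\alpha a+\alpha^2b+\alpha^3tc+\alpha^4c$. This lies in $U$ exactly when $c=0$ and $b=0$. Thus $R=U\cap\alpha^{-1}U$, and so $f(R)\subseteq R$.

For $i\ge1$ we have $\alpha^2t^i+\alpha^3t^{i-1}\in U$, and hence $\alpha^2f(t^i)+\alpha^3f(t^{i-1})\in U$. This says that $f(t^i)=tf(t^{i-1})$. Therefore $f$ is multiplication by $f(1)\in R$. ∎

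### The action on $SL(\infty,K)$

Let $V=\mu^{-1}(U)\subseteq E(F[t])$. This is a free $R$-module of rank $N=5d+3$, on which $H$ acts $R$-linearly. By Lemmas 2 and 3, every $kH$-endomorphism of $V$ is multiplication by an element of $R$. In particular,
$$\text{every nonzero $kH$-endomorphism of $V$ is injective.}\tag{2}$$

Choose an $R$-basis $e_1,\dots,e_N$ of $V$, and let $\rho(h)$ be the matrix of $h\in H$ in the $k$-basis
$$e_1,\dots,e_N,\quad te_1,\dots,te_N,\quad t^2e_1,\dots .$$
If the matrix of $h$ over $R$ is $C_0+C_1t+\dots+C_st^s$, then the $(i,j)$ block of $\rho(h)$ is $C_{i-j}$ when $0\le i-j\le s$, and is zero otherwise. So each row and each column of $\rho(h)$ has only finitely many nonzero entries. We regard $\rho(h)$ as a matrix over $K\supseteq k$.

Call a matrix *finitely supported* if it has only finitely many nonzero entries. The group $SL(\infty,K)$ consists of the matrices $1+A$ with $A$ finitely supported and $\det(1+A)=1$. If $A$ is finitely supported, then so is $\rho(h)A\rho(h^{-1})$. The determinant of $1+A$ can be computed on any finite-dimensional subspace containing the image of $A$, so it is unchanged by conjugation. Hence $H$ acts on $SL(\infty,K)$ by conjugation through $\rho$.

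Suppose that $H$ fixes $1+A$. Write $A=\sum_j\lambda_jA_j$, where the $\lambda_j\in K$ are linearly independent over $k$ and the $A_j$ are finitely supported matrices over $k$. Each $A_j$ commutes with $\rho(H)$, so it is a $kH$-endomorphism of $V$. It has a zero column, so it is zero by (2). Thus $A=0$.

So $H$ fixes only the identity. In particular the action is nontrivial, and it is faithful because $H$ is simple. This proves Theorem A. ∎

## 3. Hartley's finite-dimensional problem

Hartley [4, Problem 3.15] asked whether $n$ is bounded in terms of $|G|$ when $G$ is a finite simple subgroup of $PSL(n,q)$ with trivial centraliser. He was particularly interested in the case where $G$ is a projective special linear group over the same field. He also asked whether $n$ is bounded in terms of $r$ when $PSL(r,\overline{\mathbb F}_p)$ has trivial centraliser in $PSL(n,\overline{\mathbb F}_p)$.

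Benson answered both questions negatively. His examples for the second have $r\ge6$ and $p$ sufficiently large, and rest on calculations of Kazhdan–Lusztig polynomials, beginning with Scott's [6]; see [2, Section 3]. Truncating $V$ gives examples with $r=2$ for every $p$.

**Theorem B.** *Let $K$ be a field of characteristic $p$, let $m\ge1$, and put $n=(10p-7)m-1$. Then $PSL(2,p^5)$ has an $n$-dimensional representation over $K$ with only scalar endomorphisms, and it embeds in $PSL(n,K)$ with trivial centraliser.*

*If $K$ is algebraically closed, this representation is the restriction of a rational representation of $SL(2,K)$, which embeds $PSL(2,K)$ in $PSL(n,K)$ with trivial centraliser.*

*Proof.* Let $W_m\subseteq F[t]$ be the space of polynomials of degree less than $m$. Put $U_m=U\cap W_m$ and $V_m=\mu^{-1}(U_m)\subseteq E(W_m)$. Then
$$\dim_kV_m=5dm+(3m-1)=n.$$

By Lemma 2, an endomorphism of $V_m$ comes from an $F$-linear map $f\colon W_m\to W_m$ preserving $U_m$. As in Lemma 3, $f$ preserves $U_m\cap\alpha^{-1}U_m=R\cap W_m$, and $f(t^i)=t^if(1)$ for $i<m$. Since $t^{m-1}f(1)\in W_m$, we get $f(1)\in k$. So $V_m$ has only scalar endomorphisms. The same holds for $K\otimes_kV_m$, because commuting with $H$ is a system of linear equations over $k$.

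Being non-abelian simple, $H$ maps into $SL(n,K)$ and embeds in $PSL(n,K)$. If $g\in GL(n,K)$ centralises $H$ modulo scalars, then $h\mapsto[g,h]$ is a homomorphism $H\to K^\times$, and so is trivial. Thus $g$ commutes with $H$, and is scalar.

Now let $K\supseteq F$ be algebraically closed. The isomorphism
$$K\otimes_kF\cong K^5,\qquad \lambda\otimes a\mapsto(\lambda a^{p^j})_{0\le j\le4},$$
identifies $K\otimes_kE(W_m)$ with the sum of five copies of the space of forms of degree $d$ with coefficients in $K^m$. A matrix in $SL(2,F)$ acts on the $j$th copy by substitution after its entries have been raised to the power $p^j$. The same rule defines a rational action of $SL(2,K)$, trivial on the centre.

The proof of Lemma 1(c) is valid over $K$. So this action preserves the five middle coefficients, that is, it preserves the map $1\otimes\mu$. It therefore preserves the subspace
$$K\otimes_kV_m=(1\otimes\mu)^{-1}(K\otimes_kU_m).$$
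We obtain an embedding of the simple group $PSL(2,K)$ in $PSL(n,K)$. Its image contains $H$, and so has trivial centraliser. ∎

## Appendix. Benson's Ext criterion

The proofs above bypass Benson's criterion [2, Theorem 1.4]. Since it is of independent interest, we show that it too can be checked directly. The modules below are Benson's.

**Proposition** (Benson). *Let $K$ be a field, and let $G$ be a finite group or a linear algebraic group over $K$. Suppose that one of the following holds, where the modules named are pairwise non-isomorphic simple $G$-modules over $K$ with endomorphism ring $K$.*

(i) *$\dim\operatorname{Ext}^1(S,T)\ge3$.*

(ii) *$\operatorname{Ext}^1(S',T)\ne0$ and $\dim\operatorname{Ext}^1(S,T)\ge2$.*

(iii) *$\operatorname{Ext}^1(S',T_1)$, $\operatorname{Ext}^1(S_i,T_i)$ and $\operatorname{Ext}^1(S_i,T_{i-1})$ are nonzero for all $i\in\mathbb Z/r$, where $r\ge2$.*

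*Put $S_i=S$ and $T_i=T$ in cases (i) and (ii), and $S'=S$ in case (i). Then there are modules $M_1\subset M_2\subset\cdots$ with $\operatorname{End}_G(M_m)=K$ and*
$$\operatorname{Rad}M_m\cong T_1\oplus\dots\oplus T_m,\qquad M_m/\operatorname{Rad}M_m\cong S'\oplus S_2\oplus\dots\oplus S_m .$$

*Proof.* Fix a basis of each of the distinct Ext groups in the hypothesis. From these bases choose
$$\xi\in\operatorname{Ext}^1(S',T_1),\qquad \eta_i\in\operatorname{Ext}^1(S_i,T_i),\qquad \zeta_i\in\operatorname{Ext}^1(S_i,T_{i-1})\qquad(i\ge2),$$
so that the three sets $\{\xi\}$, $\{\eta_i\}_{i\ge 2}$ and $\{\zeta_i\}_{i\ge 2}$ are disjoint. Each hypothesis allows this.

Put $X=T_1\oplus\dots\oplus T_m$ and $Y=S'\oplus S_2\oplus\dots\oplus S_m$. Let $0\to X\to M_m\to Y\to0$ be the extension whose class is the bidiagonal matrix $e$ with diagonal $\xi,\eta_2,\dots,\eta_m$ and superdiagonal $\zeta_2,\dots,\zeta_m$. The preimage of $Y$ in $M_{m+1}$ is isomorphic to $M_m\oplus T_{m+1}$, which gives the embeddings.

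Since $X$ and $Y$ have no common composition factor, an endomorphism of $M_m$ preserves $X$ and is determined by the maps it induces on $X$ and $Y$. These are given by $m\times m$ matrices $A$ and $D$ over $K$ with $Ae=eD$. By applying a linear functional on the direct sum of the Ext groups, we may replace $\xi$, all the $\eta_i$, and all the $\zeta_i$ in this equation by any three scalars.

- The choice $(1,1,0)$ gives $A=D$.
- The choice $(0,0,1)$ shows that $A$ commutes with the nilpotent Jordan block, and so is a polynomial in it.
- The choice $(1,0,0)$ shows that the first row of $A$ vanishes off the diagonal.

Hence $A=D$ is scalar, and $\operatorname{End}_G(M_m)=K$. In particular, $M_m$ is indecomposable.

Finally, $\operatorname{Rad}M_m\subseteq X$ because $Y$ is semisimple. If the inclusion were strict, some $T_i$ would be a quotient of $M_m$. The composite $M_m\to T_i\to M_m$ would then be a non-scalar endomorphism, a contradiction. ∎
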